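\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{cond}[lem]{Condition}

\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\CatD}{\mathcal D}
\newcommand{\CatM}{\mathcal M}
\newcommand{\fcG}{\mathcal G}
\newcommand{\DZ}{\mathcal Z}
\newcommand{\talg}{\mathcal T}
\newcommand{\YD}[1]{\textnormal{-}\mathcal{YD}_{#1}\textnormal{-}}

\begin{document}

\begin{center}\LARGE
Fock modules and the Yetter-Drinfeld condition\\ for perturbed defects
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
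\end{center}

\begin{abstract}
B\"ucher and Runkel identified the solutions of the commutation condition for perturbed defects, as a monoidal category, with Yetter-Drinfeld modules over two braided tensor algebras. We give a shorter proof of their theorem. If the bulk coupling may differ on the two sides of a defect, one of the tensor algebras becomes a solution itself, a Fock module. Fusion with it produces an intertwiner from which both the Hopf pairing axioms and the Yetter-Drinfeld condition can be read off.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

A perturbed defect line gives a conserved charge of a perturbed conformal field theory if the bulk and defect fields obey the \emph{commutation condition} and the operators involved exist \cite{Run10,BR12}. The algebraic data entering this condition are
\begin{itemize}
\item a braided category $\CatD$ of defects and two objects $V,W\in\CatD$, called $F^+,F^-$ in \cite{BR12},
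\item a morphism $b:V\ot W\to\one$ describing the bulk field, which we call a \emph{coupling},
\item an object $X$ with morphisms $l:V\ot X\to X$ and $r:X\ot W\to X$ describing the defect fields.
\end{itemize}
The condition has the form
\begin{align}\label{eq:intro}
 [l,r]=L_X(b)-R_X(b)\ ,
\end{align}
where $L_X(b)$ and $R_X(b)$ place $b$ to the left and to the right of the line $X$.

The main theorem of B\"ucher and Runkel \cite[Thm.\,4.8]{BR12} is an isomorphism of monoidal categories between the solutions of \eqref{eq:intro} and the Yetter-Drinfeld modules for the tensor algebras $\talg(V)$, $\talg(W)$, with respect to the unique Hopf pairing extending $b$. It has recently been applied to translation invariant defects, see \cite[Sect.\,2.5]{ARW25a} and \cite[Sect.\,5]{ARW25b}.

The only proof known to us is the original one, which has four parts. The Hopf pairing is built from the shuffle algebra and the braid group symmetrisers, using results of \cite{Sch96}. The Yetter-Drinfeld condition is shown to pass from two factors to their product, by a diagrammatic calculation for each tensor algebra. Solutions of \eqref{eq:intro} are shown to be closed under tensor products. The same closure property for Yetter-Drinfeld modules is quoted from \cite{Bes97}.

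\medskip

We show that the third part, which involves only the generators $V$ and $W$, can replace the other three. Say that $X$ has \emph{type} $(b,b')$ if $[l,r]=L_X(b)-R_X(b')$. The argument is as follows.
\begin{enumerate}
\item Types compose: a tensor product of objects of types $(b,b')$ and $(b',b'')$ has type $(b,b'')$.
\item With $W$ acting by multiplication, the condition of type $(b,0)$ is a recursion defining an action of $V$ on $\talg(W)$. This is the Fock module $B_b$.
\item Let $X$ have type $(b,b')$, and let $X^\circ$ be $X$ with $r$ set to zero. Then $B_b\ot X^\circ$ and $X\ot B_{b'}$ have the same type, and the former is free over $\talg(W)$. This forces the canonical $\talg(W)$-linear map $\sigma_X$ between them to be $\talg(V)$-linear as well.
\end{enumerate}
Composed with the counit, the linearity of $\sigma_X$ is the Yetter-Drinfeld condition for $X$. The case $X=B_b$ gives the axioms of a Hopf pairing. Thus one induction, whose step is the two-line identity \eqref{eq:step}, takes the place of the symmetrisers and of both diagrammatic inductions. We quote only the facts needed to state the theorem: tensor algebras are Hopf algebras, and modules over a bialgebra form a monoidal category. The proof also covers the extension to non-braided $\CatD$ sketched in \cite[Rem.\,4.10]{BR12}.

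\medskip

Several ingredients are known. The calculation in step 1 is that of \cite[Prop.\,4.2]{BR12}, where $b=b'=b''$. The action by skew derivations in step 2, and its relation to the pairing, go back to \cite[Sect.\,3]{Kas91}, \cite[Sect.\,1.2]{Lus94} and \cite[Sect.\,5.3]{Maj94}. Objects of type $(b,0)$ play the role of modules over a Heisenberg double, and that Yetter-Drinfeld modules act on these by the tensor product is known from \cite{Lu94,Lau15}. It is also standard to view the Yetter-Drinfeld condition as linearity of a candidate braiding, see \cite[Prop.\,3.4.5]{HS20}. Our contribution is to establish the action on Fock modules first, on generators and before any Hopf pairing is available, and to deduce the whole theorem from it.

\medskip

Section \ref{sec:modules} fixes the categories and rewrites the commutation condition as \eqref{eq:intro}. The three steps above are carried out in Section \ref{sec:fock}. In Section \ref{sec:YD} we derive the theorem, which is stated as Theorem \ref{thm:main}.

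\section{Modules over a pair of tensor algebras}\label{sec:modules}

We make the following assumption, which is that of \cite{BR12} with ``abelian'' weakened to ``additive''.

\begin{cond}\label{cond}
$\CatD$ is an additive braided monoidal category. It has countable direct sums, and the functors $X\ot(-)$ and $(-)\ot X$ preserve them.
\end{cond}

The braiding is denoted by $c$. We omit associators and unit isomorphisms, and abbreviate $\id_{X\ot Y}$ by $\id_{XY}$. Fix $V,W\in\CatD$ and set
\begin{align}
 A:=\talg(V)=\bigoplus_{n\ge0}V^{\ot n}\ ,\qquad B:=\talg(W)=\bigoplus_{n\ge0}W^{\ot n}\ .
\end{align}
These are Hopf algebras in $\CatD$ \cite[Sect.\,2]{Sch96}. The product $\mu$ is concatenation, the unit $\eta$ and counit $\eps$ are the embedding of and the projection to degree zero, and the generators are primitive for the coproduct $\Delta$. The antipodes will not be used.

Let $\CatM$ be the category of objects $X\in\CatD$ with a left action $m_+^X:A\ot X\to X$ and a right action $m_-^X:X\ot B\to X$. No relation between the actions is imposed, and morphisms are required to be linear for both. As for modules over any bialgebra \cite[Sect.\,2.2]{Bes97}, the formulas
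\begin{align}\label{eq:tensor}
\begin{split}
 m_+^{X\ot Y}&=(m_+^X\ot m_+^Y)\circ(\id_A\ot c_{A,X}\ot\id_Y)\circ(\Delta\ot\id_{XY})\ ,\\
 m_-^{X\ot Y}&=(m_-^X\ot m_-^Y)\circ(\id_X\ot c_{Y,B}\ot\id_B)\circ(\id_{XY}\ot\Delta)
\end{split}
\end{align}
make $\CatM$ monoidal. On its unit $\one$, both algebras act by $\eps$.

Write $l_X:V\ot X\to X$ and $r_X:X\ot W\to X$ for the restrictions of the actions to the generators. Every morphism $l_X$ comes from exactly one action, namely the one given on $V^{\ot n}\ot X$ by the $n$-fold iterate of $l_X$. Hence a morphism is $A$-linear if and only if it intertwines the $l$'s. The same holds for $B$ and $r$, so we may write objects of $\CatM$ as triples $(X,l_X,r_X)$. Since the generators are primitive, \eqref{eq:tensor} restricts to $l_{X\ot Y}=l_1+l_2$ and $r_{X\ot Y}=r_1+r_2$, where
\begin{align}\label{eq:l12}
\begin{aligned}
 l_1&=l_X\ot\id_Y\ , & l_2&=(\id_X\ot l_Y)\circ(c_{V,X}\ot\id_Y)\ ,\\
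 r_1&=(r_X\ot\id_Y)\circ(\id_X\ot c_{Y,W})\ ,\quad & r_2&=\id_X\ot r_Y\ .
\end{aligned}
\end{align}

In \cite{BR12} both generators act from the left. There, $V$ and $W$ are lifted to the monoidal centre $\DZ(\CatD)$ by the half-braidings $\varphi_{V,X}=c_{V,X}$ and $\varphi_{W,X}=c_{X,W}^{-1}$, and $F$ is the direct sum of these lifts.

\begin{df}[{\cite[Def.\,2.2 \& 4.1]{BR12}}]\label{df:DF}
An object $(X,m)$ of $\CatD_F$ is an object $X\in\CatD$ with a morphism $m:F\ot X\to X$, that is, with two morphisms $m_U:U\ot X\to X$, $U=V,W$. Morphisms in $\CatD_F$ are those of $\CatD$ which intertwine the $m$'s. The tensor unit is $(\one,0)$, and $(X,m)\ot(Y,n)$ is $X\ot Y$ equipped with
\begin{align}\label{eq:DF-tensor}
 m_U\ot\id_Y+(\id_X\ot n_U)\circ(\varphi_{U,X}\ot\id_Y)\ ,\qquad U=V,W\ .
\end{align}
The \emph{commutation condition} for $(X,m)$ with a coupling $b:V\ot W\to\one$ is
\begin{align}\label{eq:cc}
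\begin{split}
 &m_V\circ(\id_V\ot m_W)-m_W\circ(\id_W\ot m_V)\circ(\varphi_{V,W}\ot\id_X)\\
 &\qquad=b\ot\id_X-(\id_X\ot b)\circ(\varphi_{V,X}\ot\id_W)\circ(\id_V\ot\varphi_{W,X})\ .
\end{split}
\end{align}
\end{df}

To express this in $\CatM$, we associate to $l:V\ot X\to X$, $r:X\ot W\to X$ and a coupling $b$ the following morphisms $V\ot X\ot W\to X$:
\begin{gather}
 [l,r]:=l\circ(\id_V\ot r)-r\circ(l\ot\id_W)\ ,\\
 L_X(b):=(b\ot\id_X)\circ(\id_V\ot c_{X,W})\ ,\qquad
 R_X(b):=(\id_X\ot b)\circ(c_{V,X}\ot\id_W)\ .\nonumber
\end{gather}
The bracket is biadditive, and $L_X(b)$ and $R_X(b)$ are natural in $X\in\CatD$.

\begin{df}
Let $b,b'$ be couplings. An object $X\in\CatM$ has \emph{type} $(b,b')$ if
\begin{align}\label{eq:type}
 [l_X,r_X]=L_X(b)-R_X(b')\ .
\end{align}
\end{df}

\begin{lem}\label{lem:dictionary}
Setting $m_V=l_X$ and $m_W=r_X\circ c_{X,W}^{-1}$ defines a strict monoidal isomorphism $\fcG:\CatM\to\CatD_F$, which is the identity on underlying objects and morphisms. The object $\fcG(X)$ satisfies the commutation condition with $b$ if and only if $X$ has type $(b,b)$.
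\end{lem}

\begin{proof}
As $c_{-,W}$ is a natural isomorphism, $\fcG$ is an isomorphism of categories, and it preserves the unit. For $U=V$, the morphism \eqref{eq:DF-tensor} is $l_1+l_2$. For $U=W$, it becomes $r_1+r_2$ when precomposed with $c_{X\ot Y,W}=(c_{X,W}\ot\id_Y)\circ(\id_X\ot c_{Y,W})$. So $\fcG$ is strict monoidal.

Precomposing \eqref{eq:cc} with the isomorphism $\id_V\ot c_{X,W}$ turns it, term by term, into \eqref{eq:type} with $b'=b$. For the second term one uses $(\id_W\ot l_X)\circ c_{V\ot X,W}=c_{X,W}\circ(l_X\ot\id_W)$.
\end{proof}

\section{Fusion and Fock modules}\label{sec:fock}

\subsection{Composition of types}

One may think of an object of type $(b,b')$ as an interface between two perturbations of the same theory. When two interfaces are fused, the coupling in the strip between them drops out.

\begin{lem}\label{lem:fusion}
The unit $\one\in\CatM$ has type $(b,b)$ for every $b$. If $X$ has type $(b,b')$ and $Y$ has type $(b',b'')$, then $X\ot Y$ has type $(b,b'')$.
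\end{lem}

\begin{proof}
On $\one$ we have $l=r=0$ and $L_\one(b)=b=R_\one(b)$.

For $X\ot Y$ we expand $[l_1+l_2,r_1+r_2]$, with the notation of \eqref{eq:l12}. The mixed brackets vanish. Indeed, both terms of $[l_1,r_2]$ equal $l_X\ot r_Y$, and by naturality of $c_{V,-}$ and $c_{-,W}$ both terms of $[l_2,r_1]$ equal
\begin{align}
 (r_X\ot l_Y)\circ(\id_X\ot c_{V,W}\ot\id_Y)\circ(c_{V,X}\ot c_{Y,W})\ .
\end{align}
With $\beta:=(\id_X\ot b'\ot\id_Y)\circ(c_{V,X}\ot c_{Y,W})$, the other two brackets are
\begin{align}
\begin{split}
 [l_1,r_1]&=([l_X,r_X]\ot\id_Y)\circ(\id_{VX}\ot c_{Y,W})=L_{X\ot Y}(b)-\beta\ ,\\
 [l_2,r_2]&=(\id_X\ot[l_Y,r_Y])\circ(c_{V,X}\ot\id_{YW})=\beta-R_{X\ot Y}(b'')\ .
\end{split}
\end{align}
Adding them proves the claim.
\end{proof}

\subsection{Moving a Fock module across a defect}

\begin{df}
The \emph{Fock module} $B_b\in\CatM$ for a coupling $b$ is the object $B$ with right action $\mu$, and with $l:V\ot B\to B$ determined by
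\begin{align}\label{eq:fock}
 l\circ(\id_V\ot\eta)=0\ ,\qquad l\circ(\id_V\ot r)=r\circ(l\ot\id_W)+L_B(b)\ .
\end{align}
\end{df}

Here $r$ identifies $W^{\ot n}\ot W$ with $W^{\ot(n+1)}$, so \eqref{eq:fock} simply defines $l$ on the summands $V\ot W^{\ot n}$ by recursion on $n$. The first equation says that $\eta:\one\to B_b$ is $A$-linear, and the second says that $B_b$ has type $(b,0)$. For $b=0$ we get $l=0$, so $A$ acts on $B_0$ by $\eps$.

The next proposition is the key step of the proof.

\begin{prop}\label{prop:sigma}
If $X\in\CatM$ has type $(b,b')$, then
\begin{align}\label{eq:sigma}
 \sigma_X:=(m_-^X\ot\id_B)\circ(\id_X\ot\Delta)\circ c_{X,B}^{-1}\ :\ B_b\ot X\longrightarrow X\ot B_{b'}
\end{align}
is $A$-linear.
\end{prop}

\begin{proof}
The object $X^\circ:=(X,l_X,0)$ has type $(0,0)$ and the same $A$-action as $X$. We regard $\sigma:=\sigma_X$ as a morphism from
\begin{align}
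 M:=B_b\ot X^\circ\qquad\text{to}\qquad N:=X\ot B_{b'}\ .
\end{align}
By Lemma \ref{lem:fusion}, $M$ and $N$ both have type $(b,0)$. The morphisms $i:=\eta\ot\id_X:X\to M$ and $j:=\id_X\ot\eta:X\to N$ are $A$-linear, and $\sigma\circ i=j$.

The morphism $\sigma$ is $B$-linear. Indeed, by \eqref{eq:tensor}, $c_{X,B}$ is a $B$-linear isomorphism from the free right module $(X\ot B,\id_X\ot\mu)$ to $M$, and $\sigma\circ c_{X,B}=m_-^N\circ(j\ot\id_B)$ is the $B$-linear extension of $j$ to this free module.

We have to show that
\begin{align}
 d:=\sigma\circ l_M-l_N\circ(\id_V\ot\sigma)\ :\ V\ot M\longrightarrow N
\end{align}
is zero. Using in turn the $B$-linearity of $\sigma$, the common type of $M$ and $N$, and the naturality of $L(b)$, we find
\begin{align}\label{eq:step}
\begin{split}
 d\circ(\id_V\ot r_M)-r_N\circ(d\ot\id_W)
 &=\sigma\circ[l_M,r_M]-[l_N,r_N]\circ(\id_V\ot\sigma\ot\id_W)\\
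 &=\sigma\circ L_M(b)-L_N(b)\circ(\id_V\ot\sigma\ot\id_W)=0\ .
\end{split}
\end{align}
Now $M$ is the direct sum of the $M_n:=W^{\ot n}\ot X$, and $r_M$ restricts to the isomorphism $\id\ot c_{X,W}:M_n\ot W\to M_{n+1}$. Since $i$ and $\sigma\circ i=j$ are $A$-linear, $d$ vanishes on $V\ot M_0$. If it vanishes on $V\ot M_n$, then by \eqref{eq:step} it vanishes on $V\ot M_{n+1}$. Hence $d=0$.
\end{proof}

\begin{ex}
Let $V=W=\mathbb C$ in complex vector spaces, so that couplings are numbers. Then $B_b=\mathbb C[w]$ with $l=b\,\partial_w$, and $X$ has type $(b,b')$ if $l_Xr_X-r_Xl_X=b-b'$. We have $\sigma_X(f\ot x)=f(r_X+w)\,x$, and Proposition \ref{prop:sigma} is the chain rule
$[\,l_X+b'\partial_w\,,\,f(r_X+w)\,]=b\,f'(r_X+w)$.
\end{ex}

\section{The Hopf pairing and Yetter-Drinfeld modules}\label{sec:YD}

We first write out the definitions of \cite[Def.\,4.4]{BR12}, which follow \cite{Bes97}, as formulas. A morphism $\rho:A\ot B\to\one$ is a \emph{Hopf pairing} if
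\begin{align}
 \rho\circ(\eta\ot\id_B)&=\eps\ ,\qquad \rho\circ(\id_A\ot\eta)=\eps\ ,\label{eq:H0}\\
 \rho\circ(\mu\ot\id_B)&=\rho\circ(\id_A\ot\rho\ot\id_B)\circ(\id_{AA}\ot\Delta)\ ,\label{eq:H1}\\
 \rho\circ(\id_A\ot\mu)&=\rho\circ(\id_A\ot\rho\ot\id_B)\circ(\Delta\ot\id_{BB})\ .\label{eq:H2}
\end{align}
For $X\in\CatM$ and any two morphisms $\rho,\rho':A\ot B\to\one$, consider the following identity of morphisms $A\ot X\ot B\to X$:
\begin{align}\label{eq:YD}
\begin{split}
 &(\rho\ot m_-^X)\circ(\id_A\ot c_{X,B}\ot\id_B)\circ(\id_A\ot m_+^X\ot\id_{BB})\circ(\Delta\ot\id_X\ot\Delta)\\
 &\quad=(m_+^X\ot\rho')\circ(\id_A\ot c_{A,X}\ot\id_B)\circ(\id_{AA}\ot m_-^X\ot\id_B)\circ(\Delta\ot\id_X\ot\Delta)\ .
\end{split}
\end{align}
In vector spaces it reads $\rho(a_{(1)},y_{(1)})\,(a_{(2)}.x).y_{(2)}=a_{(1)}.(x.y_{(1)})\,\rho'(a_{(2)},y_{(2)})$. A \emph{Yetter-Drinfeld module} for a Hopf pairing $\rho$ is an object of $\CatM$ satisfying \eqref{eq:YD} with $\rho'=\rho$. These objects form a full subcategory $A\YD{\rho}B$ of $\CatM$.

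\medskip

Our candidate for the Hopf pairing is the degree zero part of the action on the Fock module,
\begin{align}
 \rho_b:=\eps\circ m_+^{B_b}\ :\ A\ot B\longrightarrow\one\ .
\end{align}
It satisfies \eqref{eq:H0}, because the action is unital and $\eta:\one\to B_b$ is $A$-linear. By \eqref{eq:fock} it restricts to $b$ on $V\ot W$. Note also that $\rho_0=\eps\ot\eps$. The next proposition does not assume \eqref{eq:H1} or \eqref{eq:H2}.

\begin{prop}\label{prop:YD}
Let $b,b'$ be couplings.
\begin{enumerate}[(i)]
\item The action on the Fock module is $m_+^{B_b}=(\rho_b\ot\id_B)\circ(\id_A\ot\Delta)$.
\item An object $X\in\CatM$ has type $(b,b')$ if and only if it satisfies \eqref{eq:YD} with $\rho=\rho_b$ and $\rho'=\rho_{b'}$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By Proposition \ref{prop:sigma} for $X=B_b$, the morphism $\Delta=\sigma_{B_b}\circ(\id_B\ot\eta):B_b\to B_b\ot B_0$ is $A$-linear. As $A$ acts on $B_0$ by $\eps$, this says
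$\Delta\circ m_+^{B_b}=(m_+^{B_b}\ot\id_B)\circ(\id_A\ot\Delta)$. Now apply $\eps\ot\id_B$.

\medskip\noindent
(ii) Let $X$ have type $(b,b')$. Proposition \ref{prop:sigma} gives
\begin{align}\label{eq:linear}
 (\id_X\ot\eps)\circ\sigma_X\circ m_+^{B_b\ot X}\circ(\id_A\ot c_{X,B})
 =(\id_X\ot\eps)\circ m_+^{X\ot B_{b'}}\circ\big(\id_A\ot(\sigma_X\circ c_{X,B})\big)\ .
\end{align}
On substituting \eqref{eq:tensor} and \eqref{eq:sigma}, the right hand side is that of \eqref{eq:YD}. On the left hand side we have $(\id_X\ot\eps)\circ\sigma_X=m_-^X\circ c_{X,B}^{-1}$ and
\begin{align}
\begin{split}
 &m_+^{B_b\ot X}\circ(\id_A\ot c_{X,B})\\
 &\quad=(m_+^{B_b}\ot\id_X)\circ(\id_A\ot c_{X,B})\circ(\id_A\ot m_+^X\ot\id_B)\circ(\Delta\ot\id_{XB})\\
 &\quad=(\rho_b\ot c_{X,B})\circ(\id_A\ot c_{X,B}\ot\id_B)\circ(\id_A\ot m_+^X\ot\id_{BB})\circ(\Delta\ot\id_X\ot\Delta)\ .
\end{split}
\end{align}
The first step moves $m_+^X$ through $c_{A\ot X,B}$. The second inserts (i) and moves the coproduct of $B$ through $c_{X,B}$. Composing with $m_-^X\circ c_{X,B}^{-1}$ gives the left hand side of \eqref{eq:YD}.

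Conversely, restrict \eqref{eq:YD} to $V\ot X\ot W$. As the generators are primitive, each side becomes a sum of four terms. The two terms which pair a generator with a unit vanish by \eqref{eq:H0}. What remains is
\begin{align}
 L_X(b)+r_X\circ(l_X\ot\id_W)=l_X\circ(\id_V\ot r_X)+R_X(b')\ ,
\end{align}
which is \eqref{eq:type}.
\end{proof}

The following theorem comprises Lemma 4.6, Proposition 4.7 and Theorem 4.8 of \cite{BR12}.

\begin{thm}\label{thm:main}
Let $\CatD$ satisfy Condition \ref{cond}, let $V,W\in\CatD$, and let $b:V\ot W\to\one$ be any morphism.
\begin{enumerate}[(i)]
\item Exactly one Hopf pairing $\rho:\talg(V)\ot\talg(W)\to\one$ restricts to $b$, namely $\rho=\rho_b$.
\item An object $X\in\CatM$ is a Yetter-Drinfeld module for $\rho$ if and only if $\fcG(X)$ satisfies the commutation condition with $b$.
\item The full subcategory $\talg(V)\YD{\rho}\talg(W)$ of $\CatM$ and the full subcategory of $\CatD_F$ defined by the commutation condition with $b$ are monoidal subcategories. The functor $\fcG$ restricts to an isomorphism of monoidal categories between them.
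\end{enumerate}
\end{thm}

\begin{proof}
(i) \emph{Existence:} It remains to check \eqref{eq:H1} and \eqref{eq:H2} for $\rho_b$. Associativity of the action gives $\rho_b\circ(\mu\ot\id_B)=\rho_b\circ(\id_A\ot m_+^{B_b})$, which is \eqref{eq:H1} by Proposition \ref{prop:YD}\,(i). Since $B_b$ has type $(b,0)$, it satisfies \eqref{eq:YD} with $\rho=\rho_b$ and $\rho'=\eps\ot\eps$, that is,
\begin{align}
 (\rho_b\ot\mu)\circ(\id_A\ot c_{B,B}\ot\id_B)\circ(\id_A\ot m_+^{B_b}\ot\id_{BB})\circ(\Delta\ot\id_B\ot\Delta)
 =m_+^{B_b}\circ(\id_A\ot\mu)\ .
\end{align}
Applying $\eps$ and using $\eps\circ\mu=\eps\ot\eps$ yields \eqref{eq:H2}.

\emph{Uniqueness:} Let $\rho$ be a Hopf pairing extending $b$, and let $\lambda$ be its restriction to $V\ot B$. By \eqref{eq:H0} and \eqref{eq:H2},
\begin{align}
 \lambda\circ(\id_V\ot\eta)=0\ ,\qquad
 \lambda\circ(\id_V\ot\mu)=\lambda\ot\eps+\lambda\circ(\id_V\ot\eps\ot\id_B)\ .
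\end{align}
So $\lambda$ vanishes on $V\ot W^{\ot n}$ for $n\neq1$, and is therefore determined by $b$. By \eqref{eq:H0}, $\rho$ equals $\eps$ on $V^{\ot0}\ot B$, and \eqref{eq:H1} expresses $\rho$ on $V^{\ot(n+1)}\ot B$ through $\lambda$ and $\rho$ on $V^{\ot n}\ot B$.

\medskip\noindent
(ii) By Proposition \ref{prop:YD}\,(ii) and Lemma \ref{lem:dictionary}, both conditions say that $X$ has type $(b,b)$.

\medskip\noindent
(iii) By Lemma \ref{lem:fusion}, the objects of type $(b,b)$ form a full monoidal subcategory of $\CatM$. This subcategory is $\talg(V)\YD{\rho}\talg(W)$, and by (ii) the strict monoidal isomorphism $\fcG$ maps it onto the stated subcategory of $\CatD_F$.
\end{proof}

\begin{rem}[Non-braided defect categories]\label{rem:nonbraided}
Drop the braiding from Condition \ref{cond}, and let $V,W\in\DZ(\CatD)$ satisfy $\varphi_{W,V}\circ\varphi_{V,W}=\id$. Couplings are still arbitrary morphisms in $\CatD$. As in \cite[Rem.\,4.10]{BR12}, form the Hopf algebra $A$ in $\DZ(\CatD)$, and form $B$ in $\DZ(\CatD)$ with the inverse braiding. For $X\in\CatD$ set
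\begin{align}
 c_{P,X}:=\varphi_{P,X}\ ,\qquad c_{X,Q}:=\varphi_{Q,X}^{-1}\ ,
\end{align}
where $P$ is a direct sum of tensor powers of $V$, and $Q$ is one of $W$. The two readings of $c_{P,Q}$ agree by the assumption on $V$ and $W$. These crossings obey the hexagon identities and are natural in $X$. They are also natural in $P$ and $Q$ with respect to $\mu,\eta,\Delta,\eps$ and the embeddings of the generators, as these are morphisms in the centre.

Sections \ref{sec:modules}--\ref{sec:YD} use no other crossings and no other properties of them. Hence Theorem \ref{thm:main} holds in this setting too, with the same proof.
\end{rem}

\end{document}
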